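\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\par\medskip\noindent\refstepcounter{equation}\label{#1}{\bf(\theequation)}~~{\em #2}\par\medskip}
\newcommand{\ch}{\operatorname{ch}}

\title{Planar graphs with $(\le\!4)$-cycles at distance at least $12$ are $3$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that a planar graph is $3$-choosable if its cycles of length at most four are at pairwise distance at least $26$. We lower this distance to $12$, and to $8$ for two $4$-cycles. The result also holds for correspondence coloring and for the Alon--Tarsi number. The proof uses a potential function and needs no list of obstructions.
\end{abstract}

\section{Introduction}

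Let $H$ be a finite simple graph and $f$ an integer function on $V(H)$. The graph is \emph{$f$-choosable} if it has a proper coloring from any lists of sizes $f(v)$. We work with two stronger properties. The graph is \emph{DP-$f$-colorable}~\cite{dp} if, given such lists and a matching between the lists of $u$ and $v$ for each edge $uv$, we can always select a color at each vertex so that no two selected colors are matched. It is \emph{$f$-Alon--Tarsi}~\cite{at} if $f$ is positive and $P_H=\prod_{uv\in E(H)}(x_u-x_v)$ is nonzero modulo the monomials $x_v^{f(v)}$. The latter property also implies online choosability~\cite{schauz}.

Planar graphs of girth five are $3$-choosable by a theorem of Thomassen~\cite{th}, and they have both stronger properties~\cite{dp,han,zzz}. Girth four is not enough~\cite{voigt}, although $4$-cycles sharing no edge with another $4$- or $5$-cycle can be allowed~\cite{dls}. For ordinary $3$-coloring, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} solved a problem of Havel by showing that sufficiently distant triangles can be allowed. Dvo\v{r}\'ak~\cite{dv} proved the list analogue: a planar graph is $3$-choosable if its $(\le\!4)$-cycles are at pairwise distance at least $26$. Postle and Thomas~\cite{pt} extended this to locally planar graphs, with an unspecified distance. We know of no earlier improvement of the constant. We prove the following.

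\begin{theorem}\label{thm-main}
Let $H$ be a planar graph in which any two triangles are at distance at least $12$, any triangle and $4$-cycle are at distance at least $10$, and any two $4$-cycles are at distance at least $8$. Then $H$ is DP-$3$-colorable and $3$-Alon--Tarsi. In particular, $H$ is $3$-choosable.
\end{theorem}

We do not determine the optimal distance. As noted in~\cite{dv}, it is at least $4$ by a construction of Aksionov and Mel'nikov~\cite{am}.

We use the potential method of Kostochka and Yancey~\cite{ky}, with reductions at the outer face modeled on those of Thomassen~\cite{th}. Paying for a short cycle by the area around it is in the spirit of the isoperimetric inequalities of~\cite{dk,pt}.

\section{Proof of Theorem~\ref{thm-main}}

Throughout, \emph{$f$-colorable} stands for a fixed one of the two stronger properties. A cycle is \emph{short} if its length is at most four. The \emph{level} $\lambda_T(v)$ of a vertex with respect to a short cycle $T$ is its distance from $T$, increased by $2$ if $T$ is a $4$-cycle. The assumption of Theorem~\ref{thm-main} says that $\lambda_T(v)+\lambda_{T'}(v)\ge12$ for all $v$ and all $T\ne T'$. We call such graphs \emph{spaced}.

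A \emph{rooted graph} is a loopless plane multigraph $K$ with a root $r$ such that $K^\circ=K-r$ is nonempty, simple and spaced, $r$ lies in the outer face of $K^\circ$, and no $(\le\!5)$-cycle of $K^\circ$ has a vertex in its interior. Thus every such cycle bounds a face. The words vertex, outer and connected refer to $K^\circ$, as do $V(K)$ and $|K|=|V(K)|$. The edges at $r$ are \emph{legs}, and they count towards degrees. A vertex is \emph{free} if it has no leg, \emph{marked} if it has at least one, and \emph{forced} if it has at least two.

We write $K[Y]$ for the subgraph induced by $Y\cup\{r\}$. If each component of $K^\circ[X]$ contains an outer vertex, then $K/X$ is the rooted graph obtained by identifying $X$ with $r$ and deleting loops. We put $K\langle Q\rangle=K/(V(K)\setminus Q)$. The graph $K$ is \emph{colorable} if $K^\circ$ is $f$-colorable, where $f(v)$ is $3$ minus the number of legs at $v$. It is \emph{critical} if it is not colorable but $K[Y]$ is colorable for all $Y\subsetneq V(K)$.

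An \emph{angle} is a sector between consecutive legs around $r$. Its length and its vertices are those of the face containing it. An angle is \emph{long} if its length is at least four, and a \emph{digon} if its length is two. For a set $\mathcal F$ of long angles, let $w(\mathcal F)$ be $3|\mathcal F|$ minus twice the number of digons whose neighbors around $r$ are two distinct members of $\mathcal F$. Let $w(K)$ be the maximum of $w(\mathcal F)$, let $t(K)$ be the number of short cycles of $K^\circ$, and put
$$\rho(K)=24|K|-14|E(K)|-8t(K),\qquad \Phi(K)=\rho(K)+w(K).$$

\begin{theorem}\label{thm-gen}
Every critical rooted graph $G$ without forced vertices has a leg and satisfies $\Phi(G)\le-20$.
\end{theorem}

Equality holds for $K_4$ and for the $5$-wheel rooted at its hub. Apart from monotonicity, we need only the following facts about colorability. Rule (R2) is the DelSave operation of~\cite{bl}; see~\cite{zzz} for its algebraic version. Let $f^X(v)=f(v)-|N(v)\cap X|$, and let $1_v$ be the indicator function of $v$.

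\begin{lemma}\label{lem-rules}
A graph $H$ is $f$-colorable in each of the following cases.
\begin{itemize}
\item[\rm(R1)] $H[X]$ is $f$-colorable and $H-X$ is $f^X$-colorable.
\item[\rm(R2)] $uv$ is an edge, $f(u)>f(v)$, and $H-u$ is $(f^{\{u\}}+1_v)$-colorable.
\item[\rm(R3)] $H=H_1\cup H_2$ with $V(H_1)\cap V(H_2)=\{v\}$, each $H_i$ is colorable when $f(v)$ is replaced by $a_i$, and $a_1+a_2\le f(v)+1$.
\item[\rm(R4)] $pvq$ is a path with $p\in X$ and $v,q\notin X$, where $f(v)=3$ and $f(q)=f^X(q)=2$; the graph $H[X]$ is $(f-1_p)$-colorable; and $H-X-q$ is $(f^{X\cup\{q\}}+1_v)$-colorable.
\end{itemize}
\end{lemma}
\begin{proof}
For DP-coloring, (R1) is clear. In (R2), give $u$ a color matched to no color of $v$. In (R3), at most $a_i-1$ colors of $v$ fail to extend to $H_i$. In (R4), two colors of $p$ extend to $H[X]$. One of them and a suitable color of $q$ together exclude at most one of the three colors of $v$.

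For the Alon--Tarsi property, compute modulo the monomials $x_v^{f(v)}$. In (R1), a multiple of $P_{H[X]}$ equals $S=\prod_{u\in X}x_u^{f(u)-1}$, and multiplication by $S$ sets the variables of $X$ to zero. In (R2), $x_u-x_v$ divides $x_u^{f(u)-1}-x_v^{f(u)-1}=x_u^{f(u)-1}$. In (R3), multiply the terms of the two factors that have the lowest degree in $x_v$. In (R4), take a multiple $W$ of $P_{H[X]}$ with $x_pW=S$, and use
$$W(x_v-x_p)(x_v-x_q)(x_v+x_p+x_q)=-Sx_vx_q.\qedhere$$
\end{proof}

A rooted graph is \emph{irreducible} if no nonempty set $U$ of vertices induces an $f$-colorable graph, where $f(v)$ is $3$ minus the number of edges from $v$ leaving $U$, legs included. Critical graphs are connected and irreducible by (R1). If $K$ is irreducible, then so is $K/X$, and all degrees are at least three. We call $K$ \emph{tame} if it is irreducible and Theorem~\ref{thm-gen} holds for all graphs with at most $|K|$ vertices.

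Suppose that $V(K)$ is partitioned into $n+1$ connected parts, and call an angle \emph{mixed} if it meets more than one of them. By planarity two parts cannot alternate along the outer face, so a walk around this face changes part at most $2n$ times. Hence at most $2n$ angles are mixed. (If $K^\circ$ is disconnected, first join its components by auxiliary edges.)

In particular, let $Y$ be a connected set containing an outer vertex, and let $Q_1,\ldots,Q_n$ be the components of $K^\circ-Y$. A set $\mathcal F$ of long angles consists of $\mu$ mixed members and of sets $\mathcal F_0,\ldots,\mathcal F_n$ of angles of $K_0=K[Y]$ and $K_i=K\langle Q_i\rangle$. We have
\begin{equation}\label{split}
\rho(K)+w(\mathcal F)\le\sum_{i=0}^n\bigl(\rho(K_i)+w(\mathcal F_i)\bigr)+3\mu+2\eta,
\end{equation}
where $\eta$ counts the \emph{new digons}: those that are penalized in some $w(\mathcal F_i)$ but are not digons of $K$. Each of them starts with a different mixed angle, so $\mu,\eta\le2n$. Moreover, each is formed by a \emph{split pair}, that is, by two parallel legs of $K$ that do not form a digon in $K$.

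\begin{lemma}\label{lem-gap}
Let $K$ be tame.
\begin{itemize}
\item[\rm(a)] $\Phi(K)\le-18$, and $\Phi(K)\le-20$ if $|K|\ge2$.
\item[\rm(b)] If $K$ is not critical, then $\Phi(K)\le-26$.
\item[\rm(c)] If $K$ is critical, $|K|\ge2$ and $v$ is forced, then $\rho(K)+w(\mathcal F)\le\rho(K/v)+w(\mathcal F')$, where $\mathcal F'$ consists of the members of $\mathcal F$ avoiding $v$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|K|$. A single vertex has at least three legs, so $\Phi\le-18$. For (b), choose $Y$ with $K[Y]$ critical. This graph has a leg, and \eqref{split} gives $\Phi(K)\le-18-8n$.

In (c), $v$ is not a cut-vertex by (R3), so its two legs form a digon. Discarding the neighbors of this digon lowers $w$ by at most $3+3-2=4$, and $\rho(K)\le\rho(K/v)-4$. Now (a) follows from (b), (c) and Theorem~\ref{thm-gen}, since $\Phi(K)\le-22$ when $K^\circ$ is a single edge.
\end{proof}

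Next, we bound the potential from below. In a connected rooted graph, give an inner face of $K^\circ$ of length $\ell$ the \emph{charge} $5\ell-24$, lowered by $8$ if $\ell\le4$. Thus faces of lengths $3$, $4$ and $5$ have charges $-17$, $-12$ and $1$. A connected set $U$ is \emph{full} if it contains all vertices drawn inside its cycles. Let $\partial(U)$ be the length of the outer face of $K^\circ[U]$, and $\ch(U)$ the total charge of its inner faces. For full $U$, Euler's formula gives
\begin{equation}\label{euler}
\sigma(U):=24|U|-14|E(K^\circ[U])|-8t(K[U])=24+5\partial(U)+\ch(U).
\end{equation}
An edge is \emph{near} a short cycle if one of its ends has level at most $5$. No edge is near two short cycles.

\begin{lemma}\label{lem-charge}
Let $K$ be connected and irreducible, with vertex set $V$, and suppose that Theorem~\ref{thm-gen} holds for all graphs with fewer vertices. Then either $\ch(V)\ge-\frac43\partial(V)$, or all outer edges are near the same short cycle and $\ch(V)\ge-17$.
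\end{lemma}
\begin{proof}
Let $H=K^\circ$. We regard each $4$-face as having charge $-17$ and a gift of $5$, and we move charge as follows.
\begin{itemize}
\item An inner $5$-face divides its charge equally among the short cycles that its edges are near. There are at most two of them, and only one if the face has a vertex of level at most $4$.
\item A longer inner face sends $1$ to $T$ for each incidence with an edge near $T$.
\item The outer face sends $\frac43$ to $T$ for each incidence with an edge near $T$.
\end{itemize}
Inner faces of length at least five remain non-negative. Fix a short cycle $T$, and let $h$ be the minimum level of an outer vertex. It suffices to show that $T$ receives at least $17$, gift included, unless all outer edges are near $T$. Indeed, in that case the outer face sends nothing to other short cycles.

We use downward induction on $h$. For $i\le\min(h-1,5)$, let $B_i$ be the set of vertices of level at most $i$. Let $P_i$ be the sum of the gift, the number of $5$-faces meeting $B_i$, and the number of incidences of longer faces with edges meeting $B_i$. Then $T$ receives at least $P_i$ for $i\le4$, and at least $(P_4+P_5)/2$ if $h\ge6$. We show the following.

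\claim{growth}{If $B_i\ne\emptyset$, then $P_i\ge3(i+1)$. Moreover, $P_5\ge19$ if $h\ge6$.}

A short cycle separated from the outer face by $B_i$ has parameter $h'\ge h+12-2i\ge\max(8,h+2)$, so it receives $17$ from inner faces. The edges near it avoid $B_i$. Consider a full set $U\supseteq V(T)$ whose outer boundary lies in $B_i$. Then $\ch(U)+17$ is at least the gift plus what $T$ receives from faces inside $U$.

Let $k(U)$ be the number of faces of $H$ that meet $U$ and lie in the outer face of $H[U]$. Let $Q_1,\ldots,Q_c$ be the components of $H-U$ without outer vertices. If $e$ edges leave $U$, then $k(U)\ge e-c$ by Euler's formula. Each $Q_j$ is full, and its short cycles receive at most $\partial(Q_j)$ from faces outside it. Hence $\sigma(Q_j)\ge24+4\partial(Q_j)$. The tame graph $K\langle U\cup Q_1\cup\cdots\cup Q_c\rangle$ has $\rho=\sigma(U)+\sum_j\sigma(Q_j)-14e$, so Lemma~\ref{lem-gap} gives
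\begin{equation}\label{cut1}
14k(U)\ge\sigma(U)+20+\sum_{j=1}^c\bigl(10+4\partial(Q_j)\bigr).
\end{equation}
If $c=0$, then this graph has a long angle or $e\ge\partial(U)$. Thus in all cases
\begin{equation}\label{cut2}
14k(U)\ge\sigma(U)+23\quad\text{or}\quad k(U)\ge\partial(U).
\end{equation}

The cycle $T$ and its neighbors induce $T$ with at least $|T|$ pendant edges. For a triangle, $\sigma(B_0)=22$ and $\sigma(B_1)\ge52$, so \eqref{cut1} gives $P_0\ge3$ and $P_1\ge6$. For a $4$-cycle, $\sigma(B_2)=32$ and $\sigma(B_3)\ge72$, so $P_2\ge5+4$ and $P_3\ge5+7$. From now on, let $B_{i-2}\neq\emptyset$.

Suppose that a face meets $B_{i-2}$ and leaves $B_i$. It has length at least six and contributes at least $4$ to $P_i-P_{i-2}$. Let $U$ be the smallest full set containing $B_i$. As $\partial(U)\ge4$, \eqref{cut1} gives $k(U)\ge4$. Each of these faces contributes at least $1$, so $P_i\ge P_{i-2}+7$.

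Otherwise, let $Z$ be the outermost cycle of $H[B_i]$ with $B_{i-2}$ in its interior. Let $\ell\ge6$ be its length and $U$ the vertex set of the closed disk it bounds. Then
$$P_i\ge P_{i-2}+k(U)\quad\text{and}\quad\sigma(U)\ge7+5\ell+P_{i-2}.$$
The tame graph $I=K\langle U\setminus V(Z)\rangle$ satisfies $-20\ge\rho(I)\ge\sigma(U)-10\ell$, so $5\ell\ge27+P_{i-2}$.
\begin{itemize}
\item If $i\in\{3,4\}$, then $P_{i-2}\ge6$ and $\ell\ge7$, so $k(U)\ge6$ by \eqref{cut2}.
\item Let $i=5$, so that $P_3\ge12$. If $\ell\le8$, then $\rho(I)\ge-21$, so $I$ is connected and has no long angle. Each angle then comes from a face using at least two edges of $Z$, and the outer face of $I^\circ$ has length at most four. This is impossible, as $I^\circ$ properly contains $T$. Hence $\ell\ge9$, and $k(U)\ge7$ by \eqref{cut2}.
\item If $i=2$, then $k(U)\ge5$ by \eqref{cut1}, so assume that $P_0=3$. Then $T$ is a triangle whose vertices have degree three, and it is surrounded by three $5$-faces. Their vertex set $U_0$ has $\sigma(U_0)=40$ and is bounded by a hexagon $u_1y_1u_2y_2u_3y_3$, where the $u_j$ have level one. No other vertex has two neighbors in $U_0$.

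If some $u_j$ has a neighbor $u'\notin U_0$, then $k(U_0\cup\{u'\})\ge6$ by \eqref{cut2}. Otherwise, each $y_j$ has degree at least four. Indeed, a $6$-cycle with a chord is colorable with $f=\deg$: apply (R2) to an end of the chord and its neighbor on the cycle, and continue greedily. So at least six edges leave $U_0$. Either $c=0$, or $\partial(Q_1)\ge2$ and \eqref{cut1} applies; in both cases $k(U_0)\ge6$. Hence $P_2\ge9$.
\end{itemize}
This proves \eqref{growth} and settles the case $h\ge6$.

Let $h\le5$, and suppose that some outer edge is not near $T$. Walking along the outer face from a vertex $x$ of level $h$, we find at least $6-h$ edges near $T$ in each direction. So $T$ receives at least $3h+\frac83(6-h)=16+\frac h3$, except that a $4$-cycle with $h=2$ is only guaranteed $17-\frac43$. We can thus assume that $h\le2$ and that the outer face has no further incidences with edges near $T$. The levels then increase along both walks.

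If $T$ is a $4$-cycle, then none of its edges is outer, and the adjacent faces send it at least $2$. If $T$ is a triangle, consider the second edge of one of the walks. It is not a bridge, as otherwise it would be the second edge of both walks, and the side containing $x$ and $T$ would be a single edge. An inner face at this edge sends $T$ a unit that we have not yet counted.
\end{proof}

\begin{corollary}\label{cor}
Let $K$ be connected and tame. Then $K$ has at least two legs. Furthermore, $K$ does not arise from a spaced simple plane graph by taking as the root a vertex $Z$, or a contracted $(\le\!5)$-cycle $Z$.
\end{corollary}
\begin{proof}
A critical subgraph of $K$ has a leg. Let $\Delta=\sum_A\max(0,5-|A|)$, where $A$ ranges over the angles and $|A|$ is the length. We have $\partial(V(K))=\sum_A(|A|-2)$. Substitute the first outcome of Lemma~\ref{lem-charge} into \eqref{euler}, and count $-14$ for each leg, $3$ for each long angle and $-2$ for each digon. Angles of lengths $2$, $3$ and $4$ contribute $-16$, $-\frac{31}3$ and $-\frac{11}3$, and the others contribute at least $0$. Hence $-18\ge\Phi(K)\ge24-\frac{16}3\Delta$, so $\Delta\ge8$. The second outcome similarly gives $-20\ge7-\frac{16}3\Delta$, so $\Delta\ge6$.

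With a single leg we would have $\Delta=0$. If the root arises from $Z$, then the angles come from faces by contracting at most five edges in total. Thus $\Delta\le5$, unless one of these faces is short. In that case $\Delta\le7$, and an outer vertex on this face has level at least $10$ with respect to all short cycles of $K^\circ$, which excludes the second outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-gen}]
A minimal counterexample has minimum degree at least three, so it can be drawn with the outer face bounded by a $(\le\!5)$-cycle. Choose a $(\le\!5)$-cycle $Z$ whose interior contains a vertex and is minimal. A component of the interior, with $Z$ contracted to the root, is a rooted graph, and it is irreducible by (R1). This contradicts Corollary~\ref{cor}.
\end{proof}

The plan for Theorem~\ref{thm-gen} is as follows. By Lemma~\ref{lem-charge}, it is enough to exclude angles of length at most four from a smallest counterexample. Next to such an angle we contract a short path to the root, and often we also delete one of the new legs by (R2). If a critical subgraph of the result contains the end of that leg, the deletion gains $14$. Otherwise the graph splits into two parts, and we apply Lemma~\ref{lem-gap} to both.

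\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $G$ be a counterexample with the fewest vertices, $H=G^\circ$ and $V=V(G)$. All smaller irreducible graphs are tame. If $G$ had no leg, then Lemma~\ref{lem-charge} would give $\rho(G)\ge7$, while $\rho(G)\le24+\rho(G/v)\le6$ for an outer vertex $v$. So $G$ has a leg, and $\Phi(G)>-20$.

\claim{extra}{Suppose that $|V\setminus X|\ge2$ and that $p\in X$ is adjacent to an outer vertex $v\notin X$. Then $G[X]$ with an additional leg at $p$ is colorable.}
\begin{proof}
Draw the new leg along $pv$, and suppose that a set $Y\subseteq X$ induces a critical graph. It contains $p$ and at least one other vertex. By Corollary~\ref{cor} it has another leg, so $Y$ contains an outer vertex. The new leg lies in no angle of $G$ contained in $Y$. Hence \eqref{split} gives $\Phi(G)\le-20+14+\sum_i(\Phi(G\langle Q_i\rangle)+6)\le-20$.
\end{proof}

\claim{conn}{$H$ is $2$-connected. Its outer cycle $C$ has length at least six and contains a free vertex.}
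\begin{proof}
Let $v$ be a cut-vertex. At most one component of $H-v$ surrounds $v$, and each of the others has a leg by Corollary~\ref{cor}. It follows that none surrounds $v$, and that each contains an outer neighbor of $v$. Each has at least two vertices, so $G$ is colorable by \eqref{extra} and (R3).

If all vertices of $C$ are marked, as happens when $|C|\le5$, then $w(G)=0$ and $\rho(G)\le\rho(G[V(C)])\le-20$.
\end{proof}

\claim{pair}{Let $K=G/X$ with $|K|\ge3$. Let $pvq$ be a subpath of $C$ with $p\in X$, $v\notin X$ free and $q\notin X$ marked. If no member of $\mathcal F$ contains an edge between $X$ and $\{v,q\}$ other than $pv$, then $\rho(K)+w(\mathcal F)\le-24$.}
\begin{proof}
Take a counterexample with $|K|$ minimum. It is critical by Lemma~\ref{lem-gap}(b). Suppose first that it has a forced vertex. If $|K|=3$, then $\rho(K)\le-26$ and $\mathcal F=\emptyset$. So $|K|\ge4$, and by Lemma~\ref{lem-gap}(c) only $v$ and $q$ can be forced. Apply \eqref{split} with $Y=\{v,q\}$, for which $\rho(K[Y])\le-8$ and $\eta=0$. If $n\ge2$, we get at most $-32$. If $n=1$, then the legs at $Y$ are consecutive, and the first or the last of them is excluded by the assumption on $\mathcal F$. So $\mu\le1$, and we get at most $-25$.

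Hence $K$ has no forced vertex. By \eqref{extra} and (R4), $K'=K/q-qv$ is not colorable. Let $K'[Y]$ be critical. Then $|Y|\ge2$, and $q$ has a neighbor in $Y\setminus\{v\}$ because $K$ is critical. Let $J=\{v,q\}\setminus Y$, and let $Q_1,\ldots,Q_n$ be the components of $K^\circ-Y-J$. We have
$$\rho(K)\le\gamma+\rho(K'[Y])+\sum_i\rho(K\langle Q_i\rangle),$$
where $\gamma=-4$ if $v\in Y$, and $\gamma=6-14|N(v)\cap Y|$ otherwise. At most $2n+2$ angles are mixed, so $\rho(K)+w(\mathcal F)\le\gamma-14-12n$. Two cases remain.

Suppose that $n=1$ and $\gamma=6$. The part $J$ is adjacent to both other parts, so only $J$ can be visited twice along the outer face. One of its visits then has no leg. Thus at most three angles are mixed, which gives $6-40+9=-25$ if $|Q_1|\ge2$. Let $Q_1=\{y\}$. If $yvq$ is a triangle, we gain $8$. Otherwise $y$ has a neighbor in $Y$, and no long angle lies within $\{y,v,q\}$. Then at most two members of $\mathcal F$ are mixed, which gives $6-38+6=-26$.

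Suppose that $n=0$. Then $vq$ lies on an inner face of $K^\circ$. If this face is short, we gain $8$; otherwise it yields a new long angle of $K'[Y]$. Each vertex of $J$ costs at most $3$: we lose its angle other than $rvq$, or that angle has length three and may become a digon. The result is at most $\gamma-20+3|J|-3\le-24$.
\end{proof}

\claim{chord}{$C$ has no chord $uz$ such that $z$ is marked and $u$ is marked or has a marked neighbor along $C$.}
\begin{proof}
Let $S_1$ and $S_2$ be the sets of vertices strictly on the two sides of the chord. If $u$ is marked, then $u$ and $z$ lie in at most four angles, and $\Phi(G)\le6+12-40$. A side with a single vertex adds $2$ to this bound, but it forms a triangle, which subtracts $8$.

So $u$ is free and has a marked neighbor $u'\in S_1$ along $C$. Let $X=\{u',u,z\}$. If $X$ is a triangle, then $\Phi(G)\le-6+6-20$. Otherwise, remove $u'$ from $S_1$. The angles meeting $X$ are the angle $A_0$ containing $u$, the other angle $A_1$ at $u'$, and the angles $A_2$ and $A_3$ at $z$ on the sides of $S_1$ and $S_2$, respectively. Discarding all four and counting $-20$ for each $G\langle S_i\rangle$ gives $16+12-40=-12$. We gain another $4$ on each side.

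If $S_1$ has at most two vertices on $C$, then they are marked, and $A_1$ and $A_2$ are not long; we gain at least $6-2$. Otherwise, if $A_1$ or $A_2$ has length four, we use \eqref{pair}. If neither does, each of them has length three or remains long, and we gain $6$.

If $S_2$ has at most three vertices on $C$, then they are marked, and either they lie on a short cycle or $\Phi(G\langle S_2\rangle)=-26$. Otherwise, if $A_3$ has length four, we use \eqref{pair}. If not, then $A_3$ has length three, remains long or equals $A_0$, and we gain $3$. For the last unit, consider the neighbor of $u$ along $C$ in $S_2$. If it is marked, moving it to $X$ gains $4$ and loses at most one angle. If it is free, the face at $uz$ on this side is short, or it yields a long angle at the cost of at most one digon.
\end{proof}

For $v\in V(C)$, let $\delta(v)=\deg_H(v)-2$. A vertex with $\delta(v)=0$ is \emph{thin}; it is necessarily marked. A \emph{run} is a maximal subpath of $C$ consisting of marked vertices, and its \emph{flanks} are the long angles at its ends.

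We will contract subpaths $D$ of $C$ whose vertices are marked or have a marked neighbor along $C$. In $G/D$, the angles of $G$ avoiding $D$ are unchanged, and the \emph{end angles}, which contain the edges of $C$ leaving $D$, are shortened. There are also $1+\sum_{v\in D}\delta(v)$ \emph{inner angles}, one for each two consecutive edges of $H$ leaving $D$. If the ends of these edges in $D$ are equal or adjacent, the inner angle is long unless it comes from a short face. If $|D|\le4$, then $G/D$ has no split pair, by \eqref{chord} and because $(\le\!5)$-cycles bound faces.

When counting inner angles we always have $|D|\le7$, and we assume that no short cycle meets $D$. If one does, it is unique. It lowers $\rho(G)$ by $8$ and spoils at most one inner angle, which costs at most $3+2$. So a short cycle improves our estimates by at least $3$.

\claim{two}{Let $K$ be tame with $s$ split pairs, and let $K[Y]$ be critical for some $Y\ne V(K)$. Then $\Phi(K)\le-34+2\min(s,2)$.}
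\begin{proof}
Apply \eqref{split}. If $n\ge2$, we get $-18-12n+2\min(s,2n)$, which suffices. Let $n=1$, so that $\mu\le2$. Each part contributes at most $-20$, with an excess of $2$ if it is a single vertex or has a new digon (it has at most one). Each excess comes with a split pair in that part, unless $Q_1$ is a single vertex with a neighbor in $Y$. In that case, either $\mu\le1$, or the two mixed members merge into a long angle of $K[Y]$, which we add to $\mathcal F_0$. Either way we gain $3$.
\end{proof}

\claim{twob}{In \eqref{two}, let $K=G/D$ and $s=0$. Let $v\notin Y$ be free in $G$, and let $pv\in E(C)$ be its only edge to $D$. Consider the following conditions.
\begin{itemize}
\item[\rm(i)] The end angle at $pv$ is a triangle $rvq$, and $q$ has only one leg in $K$.
\item[\rm(ii)] The inner angle at $pv$ is a triangle $rvx$, where $x\in Y$ has only one leg in $K$.
\end{itemize}
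If one of them holds, then $\Phi(K)\le-37$. If both hold, then $\Phi(K)\le-38$.}
\begin{proof}
We can assume that $n=1$. Suppose that (i) holds and $q\in Q_1$. If $|Q_1|\ge3$, then \eqref{pair} gives $-20-24+6$. If $Q_1=\{v,q\}$, then this part contributes at most $-22$, and we gain $3$ as in the previous proof, which gives $-39$.

Otherwise, each condition that holds provides a mixed angle that is not long. If $\mu=0$, we get $-38$. If $\mu=1$, then only one condition holds, and we get $-37$ unless $Q_1=\{v\}$. In that case $v$ has two neighbors in $Y$, so the mixed member extends to a long angle of $K[Y]$, and we get $-38$.
\end{proof}

A \emph{move} is a subpath $D$ of $C$, followed by an edge $e$ to a vertex $v$, with the following properties. It has exactly one free vertex $b$, the successor of $b$ on $C$ is marked, and all vertices of $D$ after $b$ are thin. If $b$ is the last vertex of $D$, we require that $v$ is not thin and put $D^+=D\cup\{v\}$. Otherwise we put $D^+=D$. The \emph{gains} of the move are
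$$E=4|D|+w(G/D-e)-w(G),\qquad N=4|D^+|+w(G/D^+)-w(G).$$
Since $\rho(G[D])=28-4|D|$, and similarly for $D^+$, we have
\begin{equation}\label{gains}
\Phi(G)\le14-E+\Phi(G/D-e),\qquad\Phi(G)\le28-N+\Phi(G/D^+).
\end{equation}

The graph $G/D-e$ is not colorable: apply (R2) to $b$ and its successor, then (R1) to the vertices before $b$ one at a time, and color the thin vertices after $b$ last. Let $Y$ induce a critical subgraph of it.
\begin{itemize}
\item If $v\in Y$, then $\Phi(G/D-e)\le-20$. If $G/D-e$ is not itself critical, then \eqref{split} even gives $-26$, as the other parts are tame.
\item If $v\notin Y$, then the bound of \eqref{two} holds for $G/D^+$. This is immediate unless $v\in D^+$ and $v$ has a neighbor in $Y$. In that case, each additional leg at $Y$ adds at most $-14+6$ to the bound $-18$ for the critical subgraph, and each further part in \eqref{split} adds at most $-8$. As $v$ is not thin, there are at least two such terms.
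\end{itemize}
In the absence of split pairs, we thus have a contradiction if $E,N\ge14$. If $v$ has degree three, then $v\notin Y$, and $N\ge14$ suffices.

\claim{basic}{Let $ubc$ be a subpath of $C$ with $b$ free and $u$, $c$ marked. If $u$ has a marked neighbor along $C$, then $u$ is thin. Otherwise $\delta(u)+\delta(b)\le2$, with equality only if both angles at $u$ have length four.}
\begin{proof}
In the first case, suppose that $u$ is not thin, and let $D=u'ub$, where $u'$ is the marked neighbor. In $G/D-bc$ we have at least three new long angles, and we lose at most $6$ at the ends. So $E\ge12+9-6=15$. In the second case, let $D=ub$. Then $E\ge5+3(\delta(u)+\delta(b))$, and we can add $3$ if the other angle at $u$ has length at least five. So $E\ge14$ if the claim fails.

Adding $c$ to $D$ gains $4$, keeps the inner angle at $bc$ long, and loses at most $3$ at the next angle. Thus both gains are at least $14$ for the move $D$ if $c$ is not thin, and for the move $D\cup\{c\}$ if it is.
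\end{proof}

Consider a run of $j\le4$ thin vertices, with neighbors $b$ and $v$ along $C$, and let $u$ be the other neighbor of $b$ along $C$. Put $\varepsilon=1$ if $u$ is marked and $\varepsilon=0$ otherwise. The \emph{thin move} from $b$ consists of the run, the vertex $b$, and the vertex $u$ if $\varepsilon=1$. It loses the angle containing $b$, and at most $3\varepsilon$ more at $u$. All inner angles but the last are long. Ignoring the last inner angle and keeping the flank at $v$, we get the gain
$$M=4j+1+\varepsilon+3\delta(b).$$
We increase $M$ by $3$ if $j=\varepsilon=1$ and either $u$ is not thin or its other angle has length at least five.

If the flank at $v$ has length at least five, then $E\ge M$ and $N\ge M-2$, allowing for a digon. If it has length four, then $E,N\ge M-3$.

For $j\le2$ we can say more. The flank merges with the last inner angle into a long angle of $G/D-e$, so $E\ge M$. The last inner angle is not a digon, and the loss of a flank of length four is made up by \eqref{twob}(i). That claim fails to apply only if $v$ is adjacent to $b$, when a short cycle supplies the $3$, or if $q$ is $u$ or its neighbor, when the loss at $u$ does not occur. So for $j\le2$ we may count $N$ as $M$, and as $M+3$ if the last inner angle is long.

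\claim{runs}{Every run is a single vertex.}
\begin{proof}
Let $R$ be a run with $j\ge2$ vertices. We have
\begin{equation}\label{plain}
\Phi(G)\le14-4j+w(G)-w(G/R)+\Phi(G/R).
\end{equation}
At most two long angles are lost, and only one if $|G/R|=1$. Hence $j\le4$.

Suppose that some vertex of $R$ is not thin. The loss of one flank of length four is made up by \eqref{pair}, which applies by \eqref{chord}. If an end of $R$ is not thin, then its flank has length at least five by \eqref{basic}. For $j\le3$, the flanks then cost nothing, and there are at least $4-j$ long inner angles. If $j=3$ and both ends are thin, the flanks cost at most $3$ and there are two long inner angles. If $j=4$, the flanks cost at most $3$ and there is a long inner angle; if there is a digon, there are two long inner angles. In each case \eqref{plain} gives $\Phi(G)\le-20$.

So all vertices of $R$ are thin. If $j\in\{3,4\}$, take a thin move, with $\varepsilon=1$ if possible. Then $E,N\ge4j+2$. This suffices, since for $j=3$ there is no split pair by \eqref{chord}. If $j=2$ and we can choose $b$ with $\delta(b)\ge2$, then $M\ge15$.

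It remains to consider $j=2$ and $\delta(b)=\delta(v)=1$. Again take $\varepsilon=1$ if possible. We have $v\notin Y$ and $M\ge12$. So we can assume that no short cycle meets $D$ and that the last inner angle is not long. Then $b$ and $v$ have a common neighbor $x$ on a $5$-face.

Suppose that $x\notin Y$. If $\varepsilon=0$, then the critical subgraph has only one new leg, contrary to \eqref{extra}. If $\varepsilon=1$, then it is a proper subgraph of $G/u$, and \eqref{two} gives $\Phi(G)\le10+6-3-34$. Hence $x\in Y$, and \eqref{twob}(ii) holds. If the flank at $v$ costs nothing, then \eqref{gains} gives $\Phi(G)\le28-12-37$. Otherwise $\varepsilon=1$ and \eqref{twob}(i) holds as well, so $\Phi(G)\le28-10-38$.
\end{proof}

Thus all angles of $G$ are long. For $j=1$, the last inner angle of a thin move is long, so $M\ge11$ is impossible when $\delta(v)=1$. This gives the following.

\claim{thin}{Let $ubav$ be a subpath of $C$ with $a$ thin and $\delta(v)=1$. Then $\delta(b)=1$. If $u$ is marked, then it is thin and both its angles have length four.}

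\claim{four}{If some angle has length four, then all angles do, and there are at most seven of them.}
\begin{proof}
Let $rubc$ be an angle, so that $\delta(b)\le2$ by \eqref{basic}. If $\delta(b)=2$, then by \eqref{basic} the vertices $u$ and $c$ are thin and the adjacent angles have length four. By \eqref{thin}, their free vertices have $\delta=2$ as well. If $\delta(b)=1$ and $c$ is thin, apply \eqref{thin} to $c$ in both directions and then to $u$. We find that $u$ is thin, and that its other angle has length four and a free vertex with $\delta=1$. In both cases the pattern continues around $C$. In the remaining case, \eqref{basic} gives $\delta(u)=\delta(b)=\delta(c)=1$, and the adjacent angles have length four.

Hence $C=b_1a_1b_2a_2\ldots b_ma_m$, where the $a_i$ are marked and the $b_i$ are free. The pair $(\delta(a_i),\delta(b_i))$ does not depend on $i$ and is $(0,1)$, $(1,1)$ or $(0,2)$. Suppose that $m\ge8$.

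For the pattern $(0,1)$, take the move $a_1b_2a_2$. As $b_3\notin Y$ and all vertices of $C$ have degree three, $Y$ avoids $C$. The critical subgraph then has at most one leg, contrary to Corollary~\ref{cor}.

For the other two patterns, we use the following paths and edges.
$$\begin{array}{c|cc|cc}
&D_1&e_1&D_2&e_2\\\hline
(1,1)&a_2b_3&b_3a_3&b_2a_1b_1&b_1a_0\\
(0,2)&a_2b_3a_3&a_3b_4&b_2a_1b_1a_0&a_0b_0
\end{array}$$
The move $D_1$ has $E\ge11$, and $N$ counts as at least $15$. Therefore $G'=G/D_1-e_1$ is critical, and no short cycle meets $D_1$. By symmetry, no short cycle meets $C$. The vertex $b_2$ is marked in $G'$, so we can perform the move $D_2$ in $G'$, with the same two outcomes as before. Let $G''=G'/D_2-e_2$ and $K=G'/D_2^+$. Either $\Phi(G'')\le-20$, or $K$ satisfies the bound of \eqref{two}.

For the pattern $(1,1)$, we have $\rho(G)=8+\rho(G'')=18+\rho(K)$. The graph $G''$ loses three long angles of $G$ and gains six, while $K$ loses four and gains seven. Hence $\Phi(G)\le\max(8-9-20,\;18-9-30)=-21$.

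For the pattern $(0,2)$, we have $\rho(G)=\rho(G'')=14+\rho(K)$, and both graphs lose five long angles and gain five. So $\Phi(G)\le-20$ unless $K$ has a split pair. A split pair requires a common neighbor of $b_3$ and $b_1$, or the edge $b_3b_0$. By symmetry, each $b_i$ has a common neighbor with $b_{i-2}$ or is adjacent to $b_{i-3}$. Choose $i$ with the first alternative if possible. The ends of the paths obtained for $i$ and $i-1$ alternate on $C$, so the paths intersect. This gives a short cycle meeting $C$, or a $5$-cycle that does not bound a face, a contradiction.
\end{proof}

Let $m$ be the number of legs of $G$. By \eqref{runs} and \eqref{four}, either $|C|\ge3m$, or $|C|=2m\le14$. By \eqref{euler} and Lemma~\ref{lem-charge},
$$\Phi(G)\ge24+5|C|-11m-\max\bigl(17,\tfrac43|C|\bigr)>-2.$$
On the other hand, \eqref{plain} applied to a single marked vertex gives $\Phi(G)\le10+6-20=-4$. This contradiction proves the theorem.
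\end{proof}

\section{Concluding remarks}

The least distance between $(\le\!4)$-cycles that guarantees $3$-choosability of planar graphs lies between $4$ and $12$. Whether distance $4$ suffices remains open.

The full strength of the distance assumption is used only in Lemma~\ref{lem-charge}, where each triangle must collect $17$ units. Nine of them come from Euler's formula, and the other eight are needed for $K_4$ to satisfy Theorem~\ref{thm-gen}. A sharper form of \eqref{growth}, or a separate treatment of triangles with two marked vertices, might lower the constant slightly. We expect that reaching $4$ requires a different potential.

\end{document}
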